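# A dimension gap for prescribed escape rates of exponential maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barański and Karpińska bounded the Hausdorff and packing dimensions of the set of points whose orbits under non-autonomous exponential iteration stay in prescribed annuli. They asked whether the Hausdorff dimension can lie strictly between 1 and 2. We show that it cannot, and we give a necessary and sufficient condition for it to equal 2. We also obtain an exact formula for the packing dimension. For every exponential map, we show that the escaping points which are not fast escaping have Hausdorff dimension 1.

## 1. Introduction

Let $E_n(z)=\lambda_ne^z$ with $\lambda_n\in\mathbb C\setminus\{0\}$. For $z\in\mathbb C$ put $z_0=z$ and $z_n=E_n(z_{n-1})$. Given $0<a_n\le b_n$, let
$$I_a^b=\{z: a_n\le |z_n|\le b_n\text{ for all large }n\}.$$
Write
$$\ell_n=\log|\lambda_n|,\quad \alpha_n=\log a_n,\quad \beta_n=\log b_n,\quad \Delta_n=\beta_n-\alpha_n,\quad L_n=\alpha_1+\dots+\alpha_n .$$

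### Previous results

McMullen [M] proved that the escaping set of $\lambda e^z$ has Hausdorff dimension 2. Karpińska and Urbański [KU] obtained subsets of every intermediate dimension by restricting imaginary parts. Sixsmith [S] proved that $\dim_H I_a^b=1$ for several classes of slowly growing sequences.

The strongest results on $I_a^b$ that I know of are those of Barański and Karpińska [BK]. Their standing assumptions are that, for some $0<q<1$ and $\Delta>0$:

* **(a)** $a_{n+1}\le|\lambda_{n+1}|e^{qa_n}$ and $b_{n+1}\ge|\lambda_{n+1}|e^{-qa_n}$ for large $n$;
* **(b)** $L_n/n\to\infty$;
* **(c)** $\Delta_n>\Delta$;
* **(d)** $a_n>a_*$ for large $n$, where $a_*$ is sufficiently large in terms of $q$ and $\Delta$.

Their main theorem [BK, Theorem 2.5] states that
$$1+\inf_x\liminf_n\phi_n(x)\le\dim_HI_a^b\le1+\sup_x\liminf_n\phi_n(x),$$
$$1+\inf_x\limsup_n\psi_n(x)\le\dim_PI_a^b\le1+\sup_x\limsup_n\psi_n(x),$$
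where $x$ ranges over $\prod_n[a_n,b_n]$ and
$$\phi_n(x)=\frac{\sum_{i<n}\log\min(\Delta_{i+1},x_i)}{\log(x_1\cdots x_n)-\log\min(\Delta_{n+1},x_n)},\qquad \psi_n(x)=\frac{\sum_{i\le n}\log\min(\Delta_{i+1},x_i)}{\log(x_1\cdots x_n)} .$$
They also show that $\dim_HI_a^b\le1$ if $\inf a_n>0$ and $\liminf(\Delta_{n+1}e^{-L_n})^{1/n}=0$. They compute both dimensions when $(\lambda_n)$ is bounded and $\beta_n/\alpha_n\to1$. At the end of their Section 2 they ask whether $\dim_HI_a^b\in(1,2)$ is possible.

### New results

A *radial sequence starting at $N$* is a sequence $(x_n)_{n\ge N}$ such that
$$a_n\le x_n\le b_n,\qquad x_{n+1}=|\lambda_{n+1}|e^{\pm x_n}\qquad(n\ge N),$$
where the sign may depend on $n$. Consider the following condition.

**(R)** For some $N$ there are two radial sequences starting at $N$ with different first terms.

If $\lambda_n=\lambda$ and $a_n\to\infty$, this says that two distinct orbits of the maximum modulus function $r\mapsto|\lambda|e^r$ stay in the intervals $[a_n,b_n]$, $n\geq N$.

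**Theorem 1.** *Assume only that $\inf a_n>0$ and $\limsup L_n/n=\infty$. If (R) holds, then $\dim_HI_a^b=2$. Otherwise $\dim_HI_a^b\le1$, with equality under (a)–(d).*

This answers the question of [BK] negatively. Some growth hypothesis is necessary. Indeed, for $\lambda_n=\lambda\in(0,1/e)$, $a_n=1$ and $b_n$ a large constant, the dimension lies in $(1,2)$ by [K] and [UZ].

For the packing dimension we need one more assumption:

* **(e)** $|\lambda_{n+1}|\le C_0\,a_{n+1}e^{qa_n}$ for some $C_0\ge1$ and all large $n$.

This is automatic if $(\lambda_n)$ is bounded. It also follows from the two-sided form of (a) used in the proof in [BK, Section 6].

Fix any $N\ge2$ such that the assumed inequalities hold for $n\ge N-1$. Let $M_n$ be the largest modulus that the upper bounds allow an orbit to reach at time $n$:
$$M_n=\max\{|w_n|:\ w_{j+1}=E_{j+1}(w_j)\ (N\le j<n),\ \ |w_j|\le b_j\ (N\le j\le n)\}.$$

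**Theorem 2.** *Assume (a)–(e). Then (R) is equivalent to the following condition.*

**(T)** *For some $m\geq N$, the sequence $x_m=a_m$, $x_{n+1}=a_{n+1}e^{x_n}$ satisfies $x_n\le b_n$ for all $n\ge m$.*

*If (T) holds, then $\dim_HI_a^b=\dim_PI_a^b=2$. If (T) fails, then $\dim_HI_a^b=1$ and $\dim_PI_a^b=1+\Theta$, where*
$$\Theta=\limsup_{n\to\infty}\frac{\log\mu_n}{L_{n-1}+\log\max(a_n,\mu_n)},\qquad \mu_n=\min(\Delta_{n+1},M_n).$$
*The numbers $M_n$ are explicit in the following cases.*

* *If $b_{n+1}\le|\lambda_{n+1}|e^{b_n-2\pi}$ for $n\ge N$, then $M_n=b_n$.*
* *If all $\lambda_n>0$, then $M_N=b_N$ and $M_{n+1}=\min(b_{n+1},\lambda_{n+1}e^{M_n})$.*

**Example.** Take $\lambda_n=\lambda$, $a_n=n$ and $b_n=\exp((n!)^\gamma)$ for large $n$, where $\gamma>0$. The main theorem of [BK] only places both dimensions in $[1,2]$, as one sees by testing $x_n=a_n$ and $x_n=b_n$. Here (T) fails, $M_n=b_n$ and $\log\mu_n\sim\gamma L_{n-1}$. So Theorem 2 gives
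$$\dim_HI_a^b=1,\qquad \dim_PI_a^b=1+\frac{\gamma}{1+\gamma}.$$

For $f(z)=\lambda e^z$, let $\mathcal I(f)$ be the escaping set. The *fast escaping set* $\mathcal A(f)$ consists of the $z$ for which there is $l$ with $|f^{n+l}(z)|\ge M_f^n(R)$ for all $n$. Here $M_f(r)=|\lambda|e^r$ and $R$ is a large constant. The *slow* and *moderately slow* escaping sets $\mathcal L(f)\subset\mathcal M(f)$ consist of the escaping points with $\log|f^n(z)|=O(n)$ and $\log\log|f^n(z)|=O(n)$, respectively.

The bound $\dim_H\mathcal L(f)\ge1$ is due to Bergweiler and Peter [BP], and Sixsmith [S] remarks that nothing more seemed to be known about this dimension. The upper bounds in [S] and [BK] concern subsets with a prescribed lower escape rate.

**Theorem 3.** *Let $f(z)=\lambda e^z$, $\lambda\ne0$.*

1. *The set $\mathcal I(f)\setminus\mathcal A(f)$ has Hausdorff dimension 1 and packing dimension 2.*
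2. *The sets $\mathcal L(f)$ and $\mathcal M(f)$ have Hausdorff and packing dimension 1.*
3. *For $\lambda_n=\lambda$ and $a_n\to\infty$, the set of possible values of $\dim_HI_a^b$ is exactly $[0,1]\cup\{2\}$.*

### Conventions

We use repeatedly that
$$\operatorname{Re}z_n=\log|z_{n+1}|-\ell_{n+1}.\tag{1}$$
We also use the elementary inequalities
$$|E_n(w)-E_n(w')|\le\max(|E_n(w)|,|E_n(w')|)\,|w-w'|,\tag{2}$$
$$|E_n(w)-E_n(w')|\ge c_1|E_n(w)|\,|w-w'|\quad\text{if }|w-w'|\le2,\tag{3}$$
where $c_1>0$ is absolute.

The map $z\mapsto z_N$ is locally biholomorphic and maps onto $\mathbb C\setminus\{0\}$. We may therefore compute dimensions using the positions of orbits at any fixed time $N$.

The letter $C$ denotes constants independent of $n$, which may change from line to line.

## 2. Three covering lemmas

Put $u_n=\log|z_n|$ and $S_n=u_1+\dots+u_n$. For $0<\eta<1$ let
$$Z_\eta=\{z:|z|\le1/\eta,\ |z_n|\ge\eta\text{ for all }n\ge1\},\qquad Z=\bigcup_{k\ge2} Z_{1/k}.$$
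Since $z_n\neq0$ for $n\ge1$, the set $Z$ contains every $z$ with $\liminf|z_n|>0$. For $\mathbf j=(j_1,\dots,j_n)$ with integers $j_i\ge\lfloor\log\eta\rfloor$, put
$$Z(\mathbf j)=\{z\in Z_\eta:\lfloor u_i\rfloor=j_i\text{ for }1\le i\le n\},\qquad D=D(\mathbf j)=e^{j_1+\dots+j_n}.$$
On $Z(\mathbf j)$ we have $D\le e^{S_n}\le e^nD$.

The first lemma adapts the covering in [BK, Section 5]. It will be important that the width $h$ can be chosen depending on $\mathbf j$.

**Lemma 4.** *There is $C=C(\eta)$ such that, for $c\in\mathbb R$ and $0<h\le e^{j_n+1}$, the set*
$$B(\mathbf j,c,h)=\{z\in Z(\mathbf j):|\operatorname{Re}z_n-c|\le h\}$$
*is covered by at most $C^nD/h$ sets of diameter at most $C^nh/D$. For all $h>0$ and $0<s\le1$, its Hausdorff content satisfies*
$$\mathcal H^{1+s}_\infty(B(\mathbf j,c,h))\le C^n(h/D)^s.\tag{4}$$

*Proof.* Classify points by the unit grid squares containing $z_0,\dots,z_{n-1}$ and the grid square of side $h$ containing $z_n$.

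There are at most $C$ choices for $z_0$. For $1\le i<n$, equation (1) confines $\operatorname{Re}z_i$ to an interval of length 1, while $|\operatorname{Im}z_i|\le e^{j_i+1}$. This leaves at most $Ce^{j_i}$ choices. For $z_n$ there are at most $Ce^{j_n}/h$ choices. By (3), each class has diameter at most $\sqrt2\,c_1^{-n}h/D$.

This proves the first assertion, and (4) for $h\le e^{j_n+1}$. For larger $h$, use $Z(\mathbf j)=B(\mathbf j,0,e^{j_n+1})$. ∎

The next lemma is the source of the gap. It says that typical orbits grow like towers and stay far from any given sequence of vertical lines.

**Lemma 5.** *Let $0<s\le1$ and let $(c_n)$ be any real sequence. For $\mathcal H^{1+s}$-almost every $z\in Z$ with $\limsup S_n/n=\infty$, we have $|z_n|\to\infty$ and, for all large $n$,*
$$|z_{n+1}|\ge\exp(|z_n|^{1/2}),\tag{5}$$
$$|\operatorname{Re}z_n-c_n|\ge|z_n|\,|z_{n-1}|^{-3/s}.\tag{6}$$

*Proof.* It suffices to work in one $Z_\eta$. If a sequence of sets has summable $\mathcal H_\infty^{1+s}$-contents, then $\mathcal H^{1+s}$-almost every point lies in only finitely many of them.

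Consider the points with $S_n\ge Kn$ and $|u_{n+1}|\le e^{S_n/2}$. They lie in the sets $B(\mathbf j,-\ell_{n+1},e^nD^{1/2})$ with $D\ge e^{(K-1)n}$. By (4), their content is at most
$$C^n\sum_{\mathbf j:\,D\ge e^{(K-1)n}}D^{-s/2}\le C^ne^{-s(K-1)n/4}\Big(\sum_{j\ge\lfloor\log\eta\rfloor}e^{-sj/4}\Big)^n\le2^{-n},$$
provided $K$ is large. Since $u_{n+1}\ge\log\eta$, for almost every $z$ and all large $n$ we obtain
$$S_n\ge Kn\ \Longrightarrow\ u_{n+1}>e^{S_n/2}\ge K,\ \text{ and hence }\ S_{n+1}\ge K(n+1).$$
If $\limsup S_n/n=\infty$, induction therefore gives
$$S_n\ge Kn,\qquad u_{n+1}>e^{S_n/2}\qquad\text{for all large }n.\tag{7}$$
As $S_n\ge u_n$ eventually, this proves (5), and also $|z_n|\to\infty$.

Next put $h(\mathbf j)=D\,K_1^{-n}\prod_{i=1}^n(2+|j_i-\ell_i|)^{-2/s}$. By (4), the union over $\mathbf j$ of the sets $B(\mathbf j,c_n,h(\mathbf j))$ has content at most
$$C^nK_1^{-sn}\prod_{i=1}^n\sum_{j\in\mathbb Z}(2+|j-\ell_i|)^{-2}\le2^{-n},$$
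provided $K_1$ is large. By (1), $|j_i-\ell_i|\le1+|z_{i-1}|$ on $Z(\mathbf j)$. So almost every $z$ eventually satisfies
$$|\operatorname{Re}z_n-c_n|\ge(eK_1)^{-n}e^{S_n}\prod_{i=0}^{n-1}(3+|z_i|)^{-2/s}.$$
By (7), we have $e^{S_n}\ge|z_n|$ and
$$n+\sum_{i\le n-2}\log(3+|z_i|)=O(S_{n-2})=o(u_{n-1}).$$
This proves (6). ∎

**Lemma 6.** *Let $s\ge0$ and let $(c_n)$ be a real sequence. The set of $z\in Z$ with $S_n/n\to\infty$ and*
$$\limsup_{n\to\infty}\frac{\log^+\min(|\operatorname{Re}z_n-c_n|,|z_n|)}{S_n}\le s$$
*has packing dimension at most $1+s$.*

*Proof.* We may assume $s<1$. Fix $t\in(s,1)$ and $\varepsilon,\eta\in(0,1)$. The constants $C$ below depend only on these three numbers. The number $K$ will be chosen later.

For $m\geq1$, let $W_m$ be the set of $z\in Z_\eta$ such that, for all $n\ge m$,
$$S_n\ge Kn,\qquad \operatorname{dist}(\operatorname{Re}z_n,\{0,c_n\})\le e^{tS_n}.\tag{8}$$
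These sets cover the part of our set lying in $Z_\eta$. It suffices to bound their upper box dimensions.

Let $r=e^{-\tau}$ be small. For $z\in W_m$, let $n$ be the first index with $S_n\ge\tau$. Since $Z_\eta$ is bounded, $n>m$ once $\tau$ is large, uniformly in $z$. Then $n\le1+\tau/K$. The corresponding $\mathbf j$ satisfies
$$D\ge e^{-n}/r,\qquad h:=rD\le e^{j_n}.$$
By (8), the possible values of $\operatorname{Re}z_n$ are covered by at most $2(1+e^nD^t/h)$ intervals of length $2h$. By Lemma 4, the points with this $n$ and $\mathbf j$ are covered by at most
$$C^nr^{-1}(1+D^{t-1}/r)$$
sets of diameter at most $C^nr$.

Fix $j_1,\dots,j_{n-1}$ and sum over $j_n$. By (1) and (8) at time $n-1$, there are at most $Cr^{-t}$ values of $j_n$. The geometric series $\sum_{j_n}D^{t-1}$ is at most $Ce^nr^{1-t}$. The total is thus at most $C^nr^{-1-t}$.

Since $j_1+\dots+j_{n-1}<\tau$, the number of choices of $j_1,\dots,j_{n-1}$ is at most
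$$e^{\varepsilon\tau}\Big(\sum_{j\ge\lfloor\log\eta\rfloor}e^{-\varepsilon j}\Big)^{n-1}\le C^nr^{-\varepsilon}.$$
Choose $K$ so large that the accumulated constant satisfies $C^{1/K}\le e^\varepsilon$. Then $C^n\le Cr^{-\varepsilon}$. Summing over $n$, we cover $W_m$ by $O(\tau r^{-1-t-2\varepsilon})$ sets of diameter $O(r^{1-\varepsilon})$. Hence
$$\overline{\dim}_BW_m\le\frac{1+t+2\varepsilon}{1-\varepsilon}.$$
Let $\varepsilon\to0$ and $t\to s$. ∎

## 3. Proof of Theorem 1

Let $X_n$ be the set of first terms of radial sequences starting at $n$. Note that the recursion defining a radial sequence can be written as
$$x_n=G_n(x_{n+1}),\qquad G_n(x)=|\log x-\ell_{n+1}|.$$

### 3.1. If (R) fails, the dimension is at most 1

Each $X_n$ now has at most one point. Put $c_n=\log y-\ell_{n+1}$ if $X_{n+1}=\{y\}$, and $c_n=0$ if $X_{n+1}$ is empty.

Suppose that $\mathcal H^{1+s}(I_a^b)>0$ for some $s\in(0,1]$. Then some $z\in I_a^b$ satisfies the conclusions of Lemma 5 for all four sequences
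$$0,\qquad \alpha_{n+1}-\ell_{n+1},\qquad \beta_{n+1}-\ell_{n+1},\qquad c_n.$$
We construct a radial sequence that is too close to this orbit.

Put $p=3/s$ and $\rho_n=|z_n||z_{n-1}|^{-p}$. In what follows $n$ is large. By (5), $|z_n|^{1/2}\le\rho_n\le|z_n|$. Define
$$V_{n+1}=[u_{n+1}-\rho_n/2,\ u_{n+1}+\rho_n/2].$$
By (1) and (6) for the second and third sequences, $V_{n+1}\subset[\alpha_{n+1},\beta_{n+1}]$. By (6) for the first sequence, every $t\in V_{n+1}$ satisfies $\rho_n/2\le|t-\ell_{n+1}|\le2|z_n|$. Hence
$$\big|\log|t-\ell_{n+1}|-u_n\big|\le pu_{n-1}+\log2\le\rho_{n-1}/2 .$$
Thus $t\mapsto\log|t-\ell_{n+1}|$ maps $V_{n+1}$ continuously into $V_n$.

By compactness, there are $t_n\in V_n$ with $e^{t_n}=|t_{n+1}-\ell_{n+1}|$ for all large $n$. Then $(e^{t_n})$ is a radial sequence, so $c_n=t_{n+1}-\ell_{n+1}$. Therefore
$$|\operatorname{Re}z_n-c_n|=|u_{n+1}-t_{n+1}|\le\rho_n/2 .$$
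This contradicts (6) for the fourth sequence. So $\dim_HI_a^b\le1$.

### 3.2. If (R) holds, the dimension is 2

Define $X_{m,m}=[a_m,b_m]$ and $X_{n,m}=[a_n,b_n]\cap G_n(X_{n+1,m})$ for $n<m$. These are compact intervals, possibly empty, and they decrease in $m$. By compactness $X_n=\bigcap_mX_{n,m}$. So $X_n$ is also a compact interval. By (R), some $X_N$ is nondegenerate.

For $n\ge N$, let $\sigma_n\in\{\pm1\}$ be the sign of an endpoint of largest absolute value of the interval $J_n=\log X_{n+1}-\ell_{n+1}$. Then $t\in J_n$ implies $\sigma_n|t|\in J_n$. Since $X_n\subset G_n(X_{n+1})$, it follows that $\sigma_nX_n\subset J_n$. Consequently the intervals
$$U_N=\log X_N,\qquad U_{n+1}=\ell_{n+1}+\sigma_n\exp U_n$$
satisfy $U_n\subset\log X_n\subset[\alpha_n,\beta_n]$. Their lengths $\delta_n$ satisfy
$$0<\delta_n\le\Delta_n,\qquad\delta_{n+1}\ge a_n(e^{\delta_n}-1),\qquad\delta_n\to\infty.\tag{9}$$
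To see the last assertion, note that $\delta_{n+1}\ge a_n\delta_n$, so $(\delta_n)$ is unbounded. Once $\delta_n$ is large, $\delta_{n+1}\ge2\delta_n$, because $\inf a_n>0$.

We now follow McMullen's construction, using this special case of [M, Proposition 2.2].

> Let $\mathcal E_i$, $i\geq0$, be nonempty finite families of disjoint compact planar sets of positive area. Suppose each member of $\mathcal E_{i+1}$ lies in a member of $\mathcal E_i$. Suppose each $F\in\mathcal E_i$ has diameter at most $CR^{-i}$, where $R>1$, and that $\bigcup\mathcal E_{i+1}$ covers at least a proportion $\vartheta>0$ of its area. Then $\dim_H\bigcap_i\bigcup\mathcal E_i\ge2-|\log\vartheta|/\log R$.

Fix a large $K$ and put $R=e^K\inf a_n$. Call a square *$n$-good* if it has the form
$$Q=\{w:\ u\le\operatorname{Re}w+\ell_{n+1}\le u+1,\ \ |\operatorname{Im}w+\arg\lambda_{n+1}-k\pi|\le\tfrac12\},$$
where $[u-K,u+1+K]\subset U_{n+1}$, $k\in\mathbb Z$ and $(-1)^k=\sigma_{n+1}$. By (9), $m$-good squares exist for large $m$.

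The map $E_{n+1}$ sends $Q$ univalently onto the sector
$$\{\sigma_{n+1}re^{i\theta}:e^u\le r\le e^{u+1},\ |\theta|\le\tfrac12\},$$
and $e^u\ge R$. On this sector $e^u/2\le\sigma_{n+1}\operatorname{Re}w\le e^{u+1}$, whereas $\exp U_{n+1}\supset[e^{u-K},e^{u+1+K}]$. For large $K$, the closed $K$-neighbourhood of $\operatorname{Re}w+\ell_{n+2}$ therefore lies in $U_{n+2}$ for every $w$ in the sector. So the sector contains disjoint $(n+1)$-good squares covering at least an absolute positive proportion of its area.

Start with one $m$-good square, repeat this selection, and pull the selected squares back to time $m$. A square pulled back $i$ steps has diameter at most $\sqrt2R^{-i}$. Since $\log|E_j'(w)|=\ell_j+\operatorname{Re}w$, summing these diameters bounds the distortion of all the compositions by an absolute constant.

McMullen's result thus applies with $\vartheta$ independent of $K$. Orbits starting in the limit set satisfy $\log|w_n|\in U_n$ for $n>m$. Letting $K\to\infty$ gives $\dim_HI_a^b=2$.

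### 3.3. The lower bound 1

Preimages of a point are spaced $2\pi$ apart on a vertical line. This gives the following fact.

**(F)** If $|\log|v|-\ell_{n+1}|\le R<R'$, then $v$ has at least $\lfloor(R'-R)/2\pi\rfloor$ preimages under $E_{n+1}$ in $\{R\le|w|\le R',\ \operatorname{Im}w\ge0\}$.

**Lemma 7.** *Suppose that $30\le h_n\le A_n$ and $|\log A_{n+1}-\ell_{n+1}|\le A_n$ for $n\ge N$, and that $(A_N\cdots A_n)^{1/n}\to\infty$. Then*
$$\dim_HI_A^{A+h}\ge\liminf_{n\to\infty}\frac{\log(h_N\cdots h_{n-1})}{\log(A_N\cdots A_n/h_n)}.$$

*Proof.* Let $H_n=\{A_n\le|w|\le A_n+h_n,\ \operatorname{Im}w\ge0\}$. The components of $E_{n+1}^{-1}(H_{n+1})$ are rectangles of diameter less than 4, separated by vertical gaps of length $\pi$. Their lower left corners are the preimages of $A_{n+1}$. By (F) we can select
$$k_n=\lfloor(h_n-8)/2\pi\rfloor\ge\max(2,h_n/20)$$
of these rectangles inside $H_n$.

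By compactness, every sequence of selected rectangles is followed by an orbit $(w_n)_{n\ge N}$. Let $Y$ be the set of the starting points $w_N$. Give the space of these sequences the uniform product measure. Put $P_n=\prod_{j=N+1}^n2A_j$.

Suppose that $U\subset Y$ has diameter $r$, where $1/P_n\le r<1/P_{n-1}$. By (2), its orbits use the same rectangles before time $n$, and at most $2rP_n$ rectangles at time $n$. For $0<s\le1$, the corresponding sequences therefore lie in a set of measure at most
$$\frac{\min(1,2rP_n/k_n)}{k_N\cdots k_{n-1}}\le r^s\,\frac{(2P_n/k_n)^s}{k_N\cdots k_{n-1}}.$$
If $s$ is less than the stated lower limit, this is at most $r^s$ for large $n$. Single sequences have measure zero. So every sufficiently fine countable cover of $Y$ has $\sum(\operatorname{diam}U)^s\ge1$, and $\dim_HY\ge s$. ∎

Now assume (a)–(d), with the inequalities valid for $n\geq N-1$. We may take $\Delta\le1$. For $n\ge N$ define
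$$A_n=\max\big(a_n,\ |\lambda_n|e^{-qa_{n-1}-\Delta}\big).$$
By (a), (c) and (d),
$$[A_n,e^\Delta A_n]\subset[a_n,b_n],\qquad|\log A_{n+1}-\ell_{n+1}|\le qa_n+1\le A_n-1.\tag{10}$$
Lemma 7 with $h_n=\Delta A_n$ gives $\dim_HI_a^b\ge1$. This completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

Assume (a)–(e), and keep the numbers $A_n$ just defined. By (e), $a_n\le A_n\le C_0a_n$.

### 4.1. The tower condition

**Lemma 8.** *Each of (R) and (T) is equivalent to the following: there are $c\in(0,1]$ and a sequence $x_n\to\infty$ such that $x_n\le b_n$ and $x_{n+1}\ge a_{n+1}e^{cx_n}$ for all large $n$.*

*Proof.* Condition (T) gives such a sequence with $c=1$. Under (R), take $x_n=a_ne^{\delta_n}$ and $c=1/2$, using (9).

Conversely, given such a sequence, put $y_n=cx_n/4$. For large $n$,
$$y_{n+1}\ge\tfrac c4a_{n+1}e^{4y_n}\ge a_{n+1}e^{3y_n},\qquad a_n<y_n\le b_n.$$
This implies (T). By (e), $|\lambda_{n+1}|e^{y_n}\le C_0a_{n+1}e^{2y_n}\le y_{n+1}$ for large $n$. Together with (a), this shows that $x\mapsto|\lambda_{n+1}|e^x$ maps $[a_n,y_n]$ into $[a_{n+1},y_{n+1}]$. This implies (R). ∎

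By Theorem 1, it remains to evaluate $M_n$ in the two special cases, and to compute the packing dimension when (T) fails.

### 4.2. Low annuli and the values of $M_n$

Put $\kappa=\Delta/10$ and
$$\Lambda_n=\{w:A_n+10\le|w|\le e^\Delta A_n-10\}.$$
Since $a_*$ is large, (F) and (10) give:

**(L)** If $A_{n+1}\le|v|\le|\lambda_{n+1}|e^{A_n}$, then $v$ has at least $\kappa A_n\geq1$ preimages under $E_{n+1}$ in $\Lambda_n$. This applies to every $v\in\Lambda_{n+1}$.

By compactness there is an orbit $(\xi_n)_{n\ge N}$ with $\xi_n\in\Lambda_n$. In particular $M_n\ge A_n$.

Suppose that $b_{n+1}\le|\lambda_{n+1}|e^{b_n-2\pi}$ for $n\geq N$. By (F), each $v$ with $A_{n+1}\le|v|\le b_{n+1}$ has a preimage with modulus in $[b_n-2\pi,b_n]\subset[A_n,b_n]$. Iterating backwards gives $M_n=b_n$.

Suppose instead that all $\lambda_n>0$, and let $M_n'$ be given by the recursion in Theorem 2. Clearly $M_n\le M'_n$. We claim that every real $t\in[A_n,M_n']$ ends an orbit segment as in the definition of $M_n$. This is clear for $n=N$. If $t\in[A_{n+1},M'_{n+1}]$, then either $\log(t/\lambda_{n+1})\in[A_n,M_n']$ and induction applies, or (L) gives a backward orbit through the sets $\Lambda_j$. Hence $M_n=M_n'$.

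### 4.3. Ramps

We must show that all points of modulus somewhat below $M_n$ can be reached, through a final stretch of orbit whose derivative is small.

Call an orbit segment $(w_j)_{j=k}^n$, $N\le k\le n$, *rooted* if $k=N$ or $|w_k|\le|\lambda_k|e^{A_{k-1}}$. A rooted segment is a *ramp* if $\operatorname{Re}w_j>A_j$ for $k\le j<n$. Every rooted segment has a final part that is a ramp: start just after the last $j<n$ with $\operatorname{Re}w_j\le A_j$, if there is one.

A segment $(w'_j)_{j=k'}^n$ is *dominated* by $(w_j)_{j=k}^n$ if $k'\ge k$ and $|w_j'|\le|w_j|$ for $k'\le j\le n$. The domination is *strict* if all these inequalities of moduli are strict.

A ramp is *minimal* if it dominates no ramp with the same endpoint and a smaller sum of moduli. A ramp dominates only finitely many ramps with the same endpoint, so one of these is minimal.

Put $c_0=(1-q)/2$. We take $a_*\ge800$ so large that $e^{c_0x}\ge x^2$ for $x\ge a_*$.

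**Lemma 9.** *Let $(w_j)_{j=k}^n$ be a minimal ramp.*

1. *For $k\le j<n$ we have $|w_{j+1}|\ge a_{j+1}e^{c_0|w_j|}\ge|w_j|^2$.*
2. *Every $w$ with $0<|w|\le e^{-4}|w_n|$ is the endpoint of a minimal ramp strictly dominated by $(w_j)$.*

*Proof.* We first record a perturbation formula. Let $\theta_j=\operatorname{Arg}w_j\in(-\pi/2,\pi/2)$ for $k\le j<n$. Fix such a $j$ and $\zeta\in\mathbb C$ with $|\zeta|\le10$. For $0\le t\le1$ put
$$w_j(t)=w_j+t\zeta,\qquad w_i(t)=w_i+\operatorname{Log}\frac{w_{i+1}(t)}{w_{i+1}}\quad(k\le i<j).$$
This is an orbit segment. Backward induction gives $|w_i(t)-w_i|\le10$, so $|w_i(t)|\ge|w_i|/2\ge2$. Moreover,
$$\frac d{dt}\log w_i(t)=\frac{\zeta}{w_i(t)\cdots w_j(t)}.\tag{11}$$
The right side has modulus at most $20\cdot2^{i-j}/|w_j|$. Summing and integrating gives
$$\big|\arg(w_i(t)\cdots w_j(t))-(\theta_i+\dots+\theta_j)\big|\le40/|w_j|.\tag{12}$$

*Proof of 1.* Put $\Phi_{k-1}=0$ and $\Phi_j=\theta_k+\dots+\theta_j$. Let $\omega_j$ be the diameter of $\{\Phi_{k-1},\dots,\Phi_j\}$. We claim that, for $k\le j<n$,
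$$\omega_{j-1}\le\tfrac1{10}\ \Longrightarrow\ \omega_j\le\omega_{j-1}+40/|w_j|.\tag{13}$$
Otherwise $\Phi_j$ lies more than $40/|w_j|$ above all the earlier $\Phi_i$, or more than that below all of them. In the first case,
$$40/|w_j|<\theta_i+\dots+\theta_j<\pi/2+\tfrac1{10}\qquad(k\le i\le j).$$
Take $\zeta=-2\pi \mathrm i$. By (12), the denominators in (11) have arguments in $(0,\pi)$. So the right side of (11) has negative real part, and every $|w_i(t)|$ strictly decreases. By periodicity,
$$w_k(1),\dots,w_j(1),w_{j+1},\dots,w_n$$
is a rooted orbit segment. Its final ramp contradicts minimality. In the second case use $\zeta=2\pi\mathrm i$. This proves (13).

If $\omega_j\le1/10$, then $|\theta_j|\le1/10$, so $\operatorname{Re}w_j\ge|w_j|/2$. Using (a) and $\operatorname{Re}w_j>a_j$, we get
$$\log|w_{j+1}|=\ell_{j+1}+\operatorname{Re}w_j\ge\alpha_{j+1}+(1-q)\operatorname{Re}w_j\ge\alpha_{j+1}+c_0|w_j|.$$
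In particular $|w_{j+1}|\ge2|w_j|$. Starting from $\omega_{k-1}=0$, induction with (13) now gives
$$\omega_j\le\sum_{i=k}^j\frac{40}{|w_i|}\le\frac{80}{a_*}\le\frac1{10}\qquad(k\le j<n).\tag{14}$$
This proves 1.

*Proof of 2.* If $k=n$, the single point $w$ is the required ramp. Otherwise suppose first that $4\le\log|w_n/w|\le8$. Apply the perturbation with $j=n-1$ and $\zeta=\operatorname{Log}(w/w_n)$.

Then $|\zeta|\le10$, and $\zeta$ makes an angle less than $\pi/4$ with the negative real axis. By (12) and (14), the denominators in (11) have arguments in $[-1/5,1/5]$. So every $|w_i(t)|$ strictly decreases. We obtain a strictly dominated rooted segment ending at $w$. Pass to its final ramp, and then to a minimal one.

The general case follows by repetition, because every number at least 4 is a finite sum of numbers in $[4,8]$. ∎

**For the rest of this section assume that (T) fails.**

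**Lemma 10.** *Let $m\ge N$. If $n$ is large enough, every minimal ramp $(w_j)_{j=k}^n$ with $|w_j|\le b_j$ for all $j$ has $k>m$.*

*Proof.* Put $x_m=a_m$ and $x_{j+1}=a_{j+1}e^{c_0x_j}$, so that $x_j\to\infty$. If $k\le m<n$, Lemma 9 gives $x_j\le|w_j|\le b_j$ for $m\le j\le n$. If this occurred for arbitrarily large $n$, Lemma 8 would give (T). ∎

### 4.4. The upper bound

Let $N'>N$, and define $M_n^{(N')}$ using $N'$ in place of $N$. Clearly $M_n^{(N')}\ge M_n$.

An extremal segment for $M_n^{(N')}$ dominates a minimal ramp with the same endpoint, where ramps are now defined using $N'$. By Lemma 10, for large $n$ this ramp starts after time $N'$. By (L), it extends back to time $N$ through the sets $\Lambda_j$. So $M_n^{(N')}=M_n$ for large $n$.

Thus every $z\in I_a^b$ eventually satisfies $|z_n|\le M_n$. Put $c_n=\alpha_{n+1}-\ell_{n+1}$ and
$$v=\log^+\min(|\operatorname{Re}z_n-c_n|,|z_n|).$$
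For large $n$ we have $v\le\log^+\mu_n$ and
$$S_n\ge L_{n-1}+\max(\alpha_n,v)-O(1).$$
The function $v\mapsto v/(L_{n-1}+\max(\alpha_n,v))$ is increasing. Also, $\mu_n$ is bounded away from 0, so replacing $\log\mu_n$ by $\log^+\mu_n$ does not change $\Theta$. Lemma 6 therefore gives $\dim_PI_a^b\le1+\Theta$.

### 4.5. The lower bound

Since $\dim_HI_a^b=1$, we may assume $\Theta>0$.

Let $\Gamma$ be the set of points $w_N$ whose orbit satisfies $a_j<|w_j|<b_j$ for all $j\ge N$, and $w_j\in\Lambda_j$ for all large $j$. This set is bounded and contains $\xi_N$. Orbits starting in $\overline \Gamma$ satisfy $a_j\le|w_j|\le b_j$ for all $j\ge N$.

Packing dimension equals modified upper box dimension [F, Chapter 3]. By Baire's theorem applied to $\overline \Gamma$, it therefore suffices to prove
$$\overline{\dim}_B(\Gamma\cap O)\ge1+\Theta\tag{15}$$
for every open set $O$ containing a point $w^*_N\in \Gamma$. We construct many well separated points of $\Gamma\cap O$.

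**Step 1: the beginning of the orbit.** Let $m$ be large and let $w_m\in\Lambda_m$ be arbitrary. Define a backward orbit by
$$w_{j-1}=w_{j-1}^*+\operatorname{Log}(w_j/w_j^*).$$
Then $|w_{m-1}-w^*_{m-1}|<4$, and each further step at least halves the distance. Recall that $\Lambda_j$ has distance at least 10 from the circles of radii $a_j$ and $b_j$. So we can fix $m$ such that, for every $w_m\in\Lambda_m$, this backward orbit has $w_N\in O$ and $a_j<|w_j|<b_j$ for $N\le j\le m$.

**Step 2: the target at time $n$.** Let $n\to\infty$ along a subsequence realizing $\Theta$. Then $\mu_n\to\infty$. Define a number $y$ and an annulus $\Omega$ as follows.

* If $\mu_n\le e^6A_n$, put $y=A_n$ and $\Omega=\Lambda_n$.
* Otherwise put $y=e^{-5}\mu_n$ and $\Omega=\{y\le|w|\le ey\}$.

In both cases $y\ge A_n$ and $y\ge e^{-6}\mu_n$. Also, $|w|\le ey$ on $\Omega$, and
$$\log y=\log\max(a_n,\mu_n)+O(1).\tag{16}$$

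**Step 3: the end of the orbit.** Put $p=\lfloor(1-q)e^{-6}\mu_n/4\rfloor$. For $1\le i\le p$, use (F) to choose $v_i$ with
$$E_{n+2}(v_i)=\xi_{n+2},\qquad e^{2i-1}A_{n+1}\le|v_i|\le e^{2i}A_{n+1}.$$
We have $2p\le\Delta_{n+1}/2$, $A_{n+1}\le C_0a_{n+1}$ and $\Delta_{n+1}\to\infty$. Hence $a_{n+1}<|v_i|<b_{n+1}$ for large $n$. By (10),
$$|\log|v_i|-\ell_{n+1}|\le qa_n+1+2p\le y.$$
By (L) or (F), each $v_i$ has at least $\kappa y$ preimages in $\Omega$. This gives at least $\kappa py$ points $w_n\in\Omega$, at mutual distances at least 1.

**Step 4: the middle of the orbit.** Each of these points $w_n$ ends a minimal ramp $(w_j)_{j=k}^n$ with $A_j<|w_j|<b_j$. In the first case of Step 2, take the single point $w_n$. In the second case $|w_n|\le e^{-4}M_n$. There we take a minimal ramp dominated by an extremal segment for $M_n$ and having the same endpoint, and apply Lemma 9(2).

Fix one such ramp for each $w_n$. By Lemma 10, $k>m$ when $n$ is large. By Lemma 9(1),
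$$\prod_{j=k}^{n-1}|w_j|\le B:=\big(c_0^{-1}\log(ey)\big)^2,\tag{17}$$
since for $k<n$ the product is at most $|w_{n-1}|^2$. By (L), the ramp has at least $\prod_{j=m}^{k-1}\kappa A_j$ backward continuations through $\Lambda_{k-1},\dots,\Lambda_m$. Complete each of these by Step 1.

**Step 5: counting and separation.** All the resulting orbits start in $\Gamma\cap O$. From here on, constants may depend on $m$. By (17), the number of orbits is at least
$$C^{-n}B^{-1}\mu_n\,y\,e^{L_{n-1}}.$$

Any two of them are at distance at least 1 at some time $j\le n$. Indeed, either their points $w_n$ differ, or at some time they use different preimages of the same point.

Each orbit satisfies $\prod_{j=N+1}^{n-1}(|w_j|/a_j)\le C^nB$, and all factors in this product are at least 1. So, for two of the orbits,
$$\prod_{j=N+1}^n\max(|w_j|,|w'_j|)\le C^nB^2\,y\,e^{L_{n-1}}.$$
By (2), their starting points are at distance at least $(C^nB^2ye^{L_{n-1}})^{-1}$.

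By (b), $n+\log B=o(L_{n-1}+\log y)$. Using (16), we conclude that
$$\overline{\dim}_B(\Gamma\cap O)\ge\lim\frac{L_{n-1}+\log y+\log\mu_n}{L_{n-1}+\log y}=1+\Theta .$$
This proves (15), and Theorem 2. ∎

## 5. Proof of Theorem 3

**Part 1.** By Lemma 5, all escaping points outside a set of Hausdorff dimension at most 1 eventually satisfy (5). For such a point, $y_n=|z_n|^{1/4}$ tends to infinity and eventually satisfies
$$y_{n+1}\ge\exp(y_n^2/4)\ge M_f(y_n).$$
Hence $z\in\mathcal A(f)$. Thus $\dim_H(\mathcal I(f)\setminus\mathcal A(f))\le1$.

The sets in the Example lie in $\mathcal I(f)\setminus\mathcal A(f)$. They have Hausdorff dimension 1, and their packing dimensions tend to 2 as $\gamma\to\infty$. This gives both lower bounds.

**Part 2.** If $z\in\mathcal M(f)$, then $S_n/n\to\infty$, and (1) gives $\log^+|\operatorname{Re}z_n|=O(n)$. Lemma 6 with $c_n=0$ and $s=0$ gives $\dim_P\mathcal M(f)\le1$.

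For $a_n=n$ and $b_n=2n$, the set $I_a^b$ lies in $\mathcal L(f)$ and has Hausdorff dimension 1 by Theorem 1.

**Part 3.** Theorem 1 excludes values in $(1,2)$. The value 1 was just obtained. By Theorem 2, the value 2 occurs for $a_n=n$, $b_1=2$, $b_{n+1}=(n+1)e^{b_n}$.

For $0\le d<1$, take $a_n=n$ and $b_n=n+30n^d$. Lemma 7 gives $\dim_HI_a^b\ge d$.

For the upper bound, consider the orbits satisfying $a_j\le|z_j|\le b_j$ for all $j\ge N$, where $N$ is large. By (1), $\operatorname{Re}z_j$ lies in a fixed interval of length 1 and is $O(\log j)$. Therefore
$$j-1\le|\operatorname{Im}z_j|\le j+30j^d .$$
So $z_j$ lies in one of $O(j^d)$ unit grid squares. Classify the orbits by these squares for $N\le j\le n$. By (3), the points $z_N$ are then covered by at most $C^n(n!)^d$ sets of diameter at most $C^n/n!$. Hence $\dim_HI_a^b\le d$. ∎
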